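\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\begin{document}
\title{An Asymptotically Tight DoF Outer Bound for the MISO Broadcast Channel with Arbitrary Alternating/Hybrid CSIT Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user multiple-input single-output (MISO) broadcast channel (BC) in which the transmitter knows the channel of user $k$ perfectly, with delay, or not at all during fractions $\lambda_P^k$, $\lambda_D^k$ and $\lambda_N^k$ of the time. For arbitrary values of these marginals, we derive an outer bound on the degrees of freedom (DoF) region which implies the bound of Rassouli, Hao and Clerckx and can be smaller by an unbounded factor. An iterated interference alignment scheme then shows that, among bounds depending only on the marginals, the new one is asymptotically optimal. It is always tight within a factor of four. The factor tends to one for the whole region when the feedback fractions tend to zero, and for the sum DoF whenever the sum DoF tends to infinity, uniformly in all other parameters. For symmetric marginals, throughout the range that was left open, the optimal sum DoF is $K\lambda_P+K\lambda_D/\mathsf W(K\lambda_D/\lambda_N)$ up to a factor $1+1/\ln K$ in the second term, where $\mathsf W$ is the Lambert function. Finally, a four-user example shows that linear schemes cannot entirely close the gap to our symmetric upper bound.
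\end{abstract}

\section{Introduction}
The DoF of a MISO BC are governed by the channel state information at the transmitter (CSIT). With $K$ users and at least $K$ antennas, the sum DoF is $K$ under perfect CSIT (P) and one under no CSIT (N). Under delayed CSIT (D), the MAT algorithm \cite{MAT} attains the optimal value $K/H_K$, where $H_K=\sum_{i=1}^K1/i$. The model in which the CSIT alternates among these states was introduced in \cite{Tandon} and solved there for two symmetric users. For $K$ users, \cite{Chen} found the sum DoF in the symmetric case when delayed CSIT is always available. At the other extreme, with no delayed CSIT, the largest region for given marginals follows from \cite{Davoodi,Piovano,Joudeh}. Linear schemes under fixed hybrid CSIT were analyzed in \cite{Lashgari}, and schemes for particular alternating patterns appear in \cite{Seif}.

The closest work is \cite{RHC}. Its Theorem 1 states that, for every labeling of the users and every $j\le K$,
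\begin{align}
\sum_{i=1}^j\frac{d_i}{i}&\le 1+\sum_{i=1}^{j}\Big(\frac1i-\frac1j\Big)\lambda_P^i,\label{old1}\\
\sum_{i=1}^jd_i&\le1+\sum_{i=1}^{j-1}(\lambda_P^i+\lambda_D^i).\label{old2}
\end{align}
For symmetric marginals, a suitable CSIT pattern attains this bound if $\lambda_D=0$ or $\lambda_D\ge(H_K-1)\lambda_N$ \cite{RHC}. For large $K$, these conditions exclude almost all marginals. To our knowledge, no published result determines even the order of the DoF in the remaining range.

This paper determines the DoF asymptotically, with or without symmetry. The contributions are the following.
\begin{itemize}
\item An outer bound is derived for arbitrary marginals and unrestricted codes. It contains (\ref{old1}) and (\ref{old2}) as special cases.
\item A scheme is constructed in which $\theta$ delayed channel reports per symbol reduce the amount of data to be broadcast by the factor $e^{-\theta}$.
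\item The two bounds are shown to be within a constant factor in all cases, and to meet asymptotically.
\item For symmetric marginals, a closed form is obtained, together with a guarantee of $90\%$ of the upper bound for every $K$.
\end{itemize}
The exact region for each finite $K$ is not determined here.

Two ideas are borrowed. The converse uses the aligned image set argument of Davoodi and Jafar \cite{Davoodi}. One round of the scheme adapts the construction of Yao and Jafar for linear computation broadcast \cite{Yao}, which builds on the asymptotic alignment of \cite{CJ}.

Section \ref{model} describes the model. Section \ref{main} states the outer bound and its tightness, and section \ref{conv} proves the bound. The scheme is given in section \ref{ach} and compared with the bound in section \ref{gap}. Section \ref{sym} treats the symmetric scenario, and section \ref{concl} concludes.

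Logarithms are natural, $[a:b]=\{a,\ldots,b\}$ and $(x)^+=\max(x,0)$. The circularly symmetric complex Gaussian distribution is denoted by $CN$, and $C$ stands for an absolute constant.

\section{System Model}\label{model}
A transmitter with $M\ge K$ antennas has independent messages $W_1,\ldots,W_K$ for $K$ single-antenna users. In slot $t\in[1:n]$, user $k$ receives
\begin{equation}
Y_k(t)=h_k(t)X(t)+Z_k(t),\qquad \sum_{t=1}^n\|X(t)\|^2\le nP.
\end{equation}
The row vectors $h_k(t)\sim CN(0,I_M)$ and the noises $Z_k(t)\sim CN(0,1)$ are all independent. Every receiver knows the collection $\Omega$ of all channel vectors. A DoF tuple is a limit $d_k=\lim_{P\to\infty}R_k/\ln P$ of achievable rates.

A CSIT pattern is a fixed sequence of states $\sigma(t)\in\{P,D,N\}^K$ with limiting frequencies $\lambda_\sigma$. The sets of users in the three conditions are $P(\sigma)$, $D(\sigma)$ and $N(\sigma)$. The input $X(t)$ is a function of the messages, of $h_k(t)$ for $k\in P(\sigma(t))$, and of $h_k(\tau)$ for $\tau<t$ and $k\notin N(\sigma(\tau))$. The marginals are $\lambda_Q^k=\sum_{\sigma:\sigma_k=Q}\lambda_\sigma$. They are called symmetric if they do not depend on $k$.

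For given marginals, let $\cD$ be the closure of the union of the DoF regions of all patterns having these marginals. Thus $\cD$ is the best possible outer bound that depends only on the marginals. An individual pattern can have a smaller region \cite{RHC}.

A \emph{linear scheme} of length $n$ sends $X(t)=V(t)u$, where $u$ contains $m_k$ symbols for user $k$ and $V(t)$ depends on the available CSIT. Almost surely, each user must be able to recover its symbols from $\Omega$ and its noiseless outputs. Auxiliary random matrices are allowed, since by Fubini's theorem almost any realization of them can be fixed in advance.

Such a scheme achieves $d_k=m_k/n$. Indeed, scale each $V(t)$ to have norm at most one. User $k$ then obtains its symbols in Gaussian noise whose covariance is almost surely finite and does not depend on $P$. For any $\epsilon>0$, coding over repetitions of the scheme gives $(1-\epsilon)m_k\ln P-O(1)$ nats per repetition. If user $k$ is in state P at most $n\lambda_P^k$ times and in state D at most $n\lambda_D^k$ times, the resulting tuple is in $\cD$, because entries N can be upgraded until the marginals are met.

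\section{An outer bound in terms of the marginals}\label{main}
For $\mu,\ell\in[0,1]$, define
\begin{equation}\label{psi}
\psi_\mu(\ell)=\ell+\int_\ell^1\min\Big(1,\frac\mu x\Big)dx=\inf_{x\in[\ell,1],\,x>0}\Big(x+\mu\ln\frac1x\Big).
\end{equation}

\textbf{Theorem 1}. For each user choose $\mu_k,\ell_k\in[0,1]$ and $\beta_k\in[0,\ell_k]$, with $\beta_k=0$ whenever $\mu_k>0$. Let $I_k=\{\ell_k\}$ if $\mu_k=0$, and $I_k=[\ell_k,1]$ otherwise. Then every $d\in\cD$ satisfies
\begin{equation}\label{outer}
\sum_{k=1}^K\Big[\psi_{\mu_k}(\ell_k)\,(d_k-\lambda_P^k)+\beta_k\lambda_P^k-\mu_k\lambda_D^k\Big]\le b,
\end{equation}
where
\begin{equation}\label{defb}
b=\max_{j\in[1:K]}\ \sup_{y\in I_j}\Big[y+\sum_{k\ne j:\ \ell_k\ge y}\max(y-\mu_k,\beta_k)\Big].
\end{equation}

Let $\cO$ be the set of nonnegative tuples satisfying all the inequalities (\ref{outer}). In what follows, any parameter that is not specified is zero.

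The choice $\ell_i=1/i$, $\beta_i=1/j$ for $i\le j$ has $b=1$ and gives (\ref{old1}). The choice $\ell_i=\mu_i=1$ for $i<j$ and $\ell_j=\beta_j=1-\epsilon$ has $b\le1$ and gives (\ref{old2}) as $\epsilon\to0$. For a new inequality, put $q_k=(d_k-\lambda_P^k)^+$ and take $\mu_k=\exp(-\lambda_D^k/q_k)$ whenever $q_k>0$. Then $b\le 1$ and
\begin{equation}\label{expo}
\sum_{k:\,q_k>0}q_k\exp\big(-\lambda_D^k/q_k\big)\le1.
\end{equation}
The next theorem shows that little is lost in Theorem 1.

\textbf{Theorem 2}. Let $K$ and the marginals be arbitrary, and let $d\in\cO$.
\begin{enumerate}
\item For every $\eta\ge0$,
\begin{equation}\label{tight1}
\frac{d}{1+\varepsilon}\in\cD,\qquad\text{where}\quad\varepsilon=3\eta+\sum_{k:\,d_k>\eta}(\lambda_P^k+\lambda_D^k).
\end{equation}
\item If $\Delta=\sum_kd_k$ exceeds an absolute constant, there is $d'\in\cD$ with $d'_k\le d_k$ for all $k$ and
\begin{equation}\label{tight2}
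\sum_kd'_k\ge\Big(1-C\,\frac{\ln\ln\Delta}{\ln\Delta}\Big)\Delta.
\end{equation}
\end{enumerate}

Theorem 2 has three consequences, all uniform in $K$.
\begin{itemize}
\item With $\eta=\max_kd_k$, the factor in (\ref{tight1}) is $1+3\max_kd_k$. Since $d_k\le1$, we always have $\frac14\cO\subseteq\cD\subseteq\cO$.
\item Suppose $\lambda_P^k+\lambda_D^k\le\delta\le1$ for all $k$. By (\ref{old2}), at most $1/\sqrt\delta$ users have $d_k>\delta+\sqrt\delta$. Taking $\eta=\delta+\sqrt\delta$ gives $\cO/(1+7\sqrt\delta)\subseteq\cD\subseteq\cO$. The total feedback $K\delta$ may be arbitrarily large here.
\item The ratio of the maximal sum DoF over $\cD$ to that over $\cO$ tends to one whenever the latter tends to infinity, however the marginals vary.
\end{itemize}

\section{Proof of Theorem 1}\label{conv}
We first obtain a bound in terms of the joint probabilities, in which the users are ordered at random. A particular distribution for the order then yields Theorem 1.

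\subsection{A bound in terms of the joint CSIT probabilities}
Introduce a virtual receiver with output $G(t)=g(t)X(t)+Z_0(t)$. Its channel and noise are distributed like those of a user and are independent of everything else. Write $\bar G(t)=(g(t),G(t))$ and $X=(X(1),\ldots,X(n))$. We need the following form of the aligned image set bound of \cite{Davoodi}, which is proved in Appendix \ref{appA}.

\textbf{Lemma 1}. Let $P\ge2$, let $X$ be any random input satisfying the power constraint, and let $Y(t)=h(t)X(t)+Z(t)$ with fixed nonzero vectors $h(t)$ and independent $CN(0,1)$ noises. Then
\begin{equation}
I(X;Y^n)\le I(X;\bar G^n)+n\ln(C\ln P)+\sum_{t=1}^n\ln(1+\|h(t)\|^2).
\end{equation}

Let $\pi$ be a random permutation of the users, and let $1\ge a_1\ge\cdots\ge a_K\ge a_{K+1}=0$ be weights which may be random as well. The weight of user $\pi(i)$ is $\omega_{\pi(i)}=a_i$, and the prefixes are $S_i=\{\pi(1),\ldots,\pi(i)\}$. A family $\cF$ of sets of users is \emph{admissible} if it is closed under taking subsets, contains $\emptyset$, and does not contain $[1:K]$. Given $\cF$, let $S^*$ be the longest prefix in $\cF$. The user who follows $S^*$ is called the pivot, and its weight is denoted by $y=a_{|S^*|+1}$.

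\textbf{Lemma 2}. Every DoF tuple of a pattern with joint probabilities $\lambda_\sigma$ satisfies $\sum_k\E[\omega_k]d_k\le\sum_\sigma\lambda_\sigma B_\sigma$, where
\begin{equation}\label{joint}
B_\sigma=\max_{\cF\text{ admissible}}\ \E\Big[y\big(1+|S^*\cap D(\sigma)|\big)+\sum_{k\in S^*\cap P(\sigma)}\omega_k\Big].
\end{equation}

The maximum is outside the expectation, which is why a random order is useful.

\begin{proof}
Let $F_S$ consist of the outputs $Y_k(t)$ with $k\in S$ and $\sigma_k(t)\ne N$, and let $U_S=(W_S,F_S,\Omega)$. Define
\begin{align*}
\phi(S)&=I(X;F_S|W_S,\Omega),\\
\gamma_t(S)&=I(X;\bar G(t)|\bar G^{t-1},U_S)=h(G(t)|g(t),\bar G^{t-1},U_S)-\ln(\pi e).
\end{align*}
The function $\gamma_t$ is nonincreasing in $S$. It satisfies $\gamma_t([1:K])=0$ and $\gamma_t(\emptyset)\le\ln(1+P_t)$, where $P_t=\E\|X(t)\|^2$.

Expand $\phi(S)$ by the chain rule in order of time, and consider the term of an output $Y_k(t)$ with $\sigma_k(t)=D$. The vector $h_k(t)$ is independent of the collection formed by $X(t)$, the messages, the preceding outputs and the other channels. Hence the conditional entropy of $Y_k(t)$ is unchanged if $(h_k(t),Y_k(t))$ is replaced by $(g(t),G(t))$. Further conditioning shows that the term is at least $\gamma_t(S)$. All other terms are nonnegative, so
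\begin{equation}\label{phi}
\phi(S)\ge\sum_t|S\cap D(\sigma(t))|\,\gamma_t(S).
\end{equation}

Let $k\notin S$ and $S'=S\cup\{k\}$. Giving $(W_S,F_S)$ to user $k$, Fano's inequality yields
\begin{equation}\label{fano}
n(R_k-\epsilon_n)\le I(X;F_S,Y_k^n|W_S,\Omega)-I(X;F_S,Y_k^n|W_{S'},\Omega).
\end{equation}
The first term equals $\phi(S)+I(X;Y_k^n|U_S)$. Lemma 1, applied for each value of $U_S$, bounds it by $\phi(S)+\sum_t\gamma_t(S)+n\,o(\ln P)$.

Let $\mathcal T=\{t:\sigma_k(t)=N\}$. The second term of (\ref{fano}) equals $\phi(S')+I(X;Y_k(\mathcal T)|U_{S'})$. The channels $h_k(\mathcal T)$ affect neither $X$ nor $F_{S'}$, and therefore
\[
I(X;Y_k(\mathcal T)|U_{S'})=I(X;\bar G(\mathcal T)|U_{S'})\ge\sum_{t\in\mathcal T}\gamma_t(S').
\]

Apply (\ref{fano}) with $S=S_{i-1}$ and $k=\pi(i)$, multiply by $a_i$, and sum over $i$. The terms in $\phi$ add up to $-\sum_i(a_i-a_{i+1})\phi(S_i)$. Using (\ref{phi}),
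\begin{equation}\label{sumL}
n\sum_k\omega_k(R_k-\epsilon_n)\le\sum_tL_{\sigma(t)}(\gamma_t)+n\,o(\ln P),
\end{equation}
where $L_\sigma$ is the linear functional
\[
L_\sigma(\gamma)=\sum_{i=1}^K\Big[a_i\gamma(S_{i-1})-a_i1\{\pi(i)\in N(\sigma)\}\gamma(S_i)-(a_i-a_{i+1})|S_i\cap D(\sigma)|\gamma(S_i)\Big].
\]
If $\gamma$ is the indicator of an admissible family, then
\[
L_\sigma(\gamma)=y+\sum_{k\in S^*}\omega_k-\sum_{k\in S^*\cap N(\sigma)}\omega_k-\sum_{k\in S^*\cap D(\sigma)}(\omega_k-y),
\]
which is the expression inside the expectation in (\ref{joint}).

Now $\gamma_t(S)=\int_0^{\gamma_t(\emptyset)}1\{\gamma_t(S)>x\}\,dx$. For $0\le x<\gamma_t(\emptyset)$, the family $\{S:\gamma_t(S)>x\}$ is admissible and does not depend on the order or the weights. Consequently,
\[
\E L_\sigma(\gamma_t)\le B_\sigma\ln(1+P_t)\le B_\sigma(\ln P+P_t/P).
\]
We have $0\le B_\sigma\le K$ and $\sum_tP_t\le nP$. Take the expectation of (\ref{sumL}), divide by $n\ln P$, and let $n\to\infty$ and then $P\to\infty$.
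\end{proof}

\subsection{Passing to the marginals}
Let $\xi_1,\ldots,\xi_K$ be independent and uniform on $(0,1)$, and set
\[
\omega_k=\max\{\ell_k,\min(1,\mu_k/\xi_k)\}.
\]
Order the users by decreasing weight, breaking ties by index. Then $\omega_k\in I_k$, $\E\omega_k=\psi_{\mu_k}(\ell_k)$, and
\begin{equation}\label{tail}
x\Pr(\omega_k\ge x)\le\mu_k\qquad\text{for }x>\ell_k.
\end{equation}
Fix a state $\sigma$ and an admissible $\cF$. We claim that every user $k$ satisfies
\begin{equation}\label{Duser}
\E\big[y1\{k\in S^*\}\big]\le\mu_k+\E\big[(y-\mu_k)^+1\{k\in S^*,\,y\le\ell_k\}\big].
\end{equation}
If $\{k\}\notin\cF$, the left side is zero. Otherwise, move $k$ to the front of the order and let $y_k$ be the weight of the resulting pivot. This is a function of the other users' weights, so it is independent of $\omega_k$. On the event $k\in S^*$, the move does not change the pivot, and $y=y_k\le\omega_k$. By (\ref{tail}), the event $y>\ell_k$ therefore contributes at most $\mu_k\Pr(y_k>\ell_k)$ to the left side of (\ref{Duser}). Since $y\le\mu_k+(y-\mu_k)^+$, the event $y\le\ell_k$ contributes at most $\mu_k\Pr(y_k\le\ell_k)$ plus the last term of (\ref{Duser}). This proves the claim.

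We also have
\begin{equation}\label{Puser}
\E\big[\omega_k1\{k\in S^*\}\big]\le\E\omega_k-\beta_k+\E\big[\beta_k1\{k\in S^*,\,y\le\ell_k\}\big].
\end{equation}
This is immediate if $\beta_k=0$. If $\beta_k>0$, it holds because $\omega_k=\ell_k\ge\beta_k$, and $k\in S^*$ implies $y\le\ell_k$.

Insert (\ref{Duser}) for $k\in D(\sigma)$ and (\ref{Puser}) for $k\in P(\sigma)$ into (\ref{joint}). The pivot $j$ is outside $S^*$ and has $y\in I_j$. Hence $y$ and the remaining random terms add up to at most $b$, and
\[
B_\sigma\le b+\sum_{k\in D(\sigma)}\mu_k+\sum_{k\in P(\sigma)}\big(\psi_{\mu_k}(\ell_k)-\beta_k\big).
\]
Averaging over $\sigma$ in Lemma 2 gives (\ref{outer}). \hfill$\square$

\section{On the achievability}\label{ach}
Given $q\in\mathbb R_+^K$, label its positive entries as $q_1\ge\cdots\ge q_m>0$. Put $z_j=q_j-q_{j+1}$, with $q_{m+1}=0$, and define the convex program
\begin{equation}\label{Tq}
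T(q)=\min\Big\{\sum_{j=1}^mz_j\Big(\max_{k\le j}\theta_{jk}+\sum_{k\le j}e^{-\theta_{jk}}\Big):\ \theta_{jk}\ge0,\ \ \sum_{j=k}^mz_j\theta_{jk}\le\lambda_D^k\ \text{ for all }k\le m\Big\}.
\end{equation}

\textbf{Theorem 3}. Let $p,q,v\in\mathbb R_+^K$ with $p_k\le\lambda_P^k$ for all $k$. Then $(p+q+v)/\rho\in\cD$ whenever
\begin{equation}\label{inner}
\rho\ge\max\Big\{1,\ \max_kp_k+T(q)+\sum_kv_k\Big\}.
\end{equation}

The part $p$ will be sent by zero forcing and the part $v$ by time division. The part $q$ requires the following construction.

\subsection{One round of alignment}
Fix an integer $s\ge1$. In a \emph{task} of dimension $\nu$, the transmitter holds a data vector $u\in\C^\nu$ and the users have \emph{requests}. Request $i$ is a deterministic $s\times\nu$ matrix $A_i$, and its owner must learn $A_iu$. Any task can be completed without CSIT in $\nu$ slots, by sending the entries of $u$ one at a time.

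One task is \emph{reduced} to another by a transmission if two conditions hold. First, the transmitter can afterwards compute the new data as a linear function of the old data. Second, almost surely each user can recover its old requested values from the new ones, its noiseless outputs and $\Omega$.

\textbf{Lemma 3}. Consider a task of dimension $\nu$ in which each user of a set $B$ has $\kappa$ requests, and let $\epsilon>0$. For some integer $N$, one can reduce $N$ instances of this task to a single task in which each user of $B$ has $N\kappa$ requests and whose dimension is at most
\[
(1+\epsilon)\frac{s}{s+1}N\nu .
\]
The reduction takes $N\kappa$ slots and needs only delayed CSIT from the users in $B$.

The ratio $s/(s+1)$ and the alignment method come from \cite{Yao}, where generic requests over a finite field are served in a single step. The version below allows arbitrary requests and returns a task of the same type, so that it can be iterated.

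\begin{proof}
Let $u_c$ be the data of instance $c\in[1:N]$. For each $c$ use $\kappa$ slots, and in each of them send $\Gamma u_c$ with a fresh i.i.d.\ Gaussian $M\times\nu$ matrix $\Gamma$. Each user assigns one of its $\kappa$ outputs to each of its requests. Request $i$ thus has an observation $f_{ic}u_c$, where the row vector $f_{ic}$ is afterwards known to the transmitter. Since $M\ge K$, the channel vectors of a slot are almost surely linearly independent. Hence the vectors $f_{ic}$ have a joint density.

Draw independent Gaussian row vectors $\chi_{ic}\in\C^{s}$ and put
\begin{equation}\label{mix}
\zeta_{ic}=f_{ic}-\chi_{ic}A_i.
\end{equation}
The collection $(\zeta,\chi)$ also has a joint density. Let $\zeta_c\in\C^e$, with $e=|B|\kappa\nu$, list the entries of $\zeta_{ic}$ for all $i$. Its coordinates are indexed by pairs $(i,j)$, and $1_{ij}$ is the corresponding unit vector. For an exponent vector $\alpha$, let $\zeta_c^\alpha$ be the associated monomial.

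Take a multiple $L$ of $s$ and set $N=(s+1)L^e/s$. The new data are
\[
u'_\alpha=\sum_{c=1}^N\zeta_c^\alpha u_c\in\C^\nu,\qquad\alpha\in[0:L]^e.
\]
Their total dimension is $\nu(L+1)^e=(1+1/L)^e\frac s{s+1}N\nu$, which meets the stated bound for large $L$.

In place of request $i$, its owner now asks, for every $\alpha\in[0:L-1]^e$, for
\begin{equation}\label{newreq}
A_iu'_\alpha\qquad\text{and}\qquad\sum_{j=1}^\nu\big(u'_{\alpha+1_{ij}}\big)_j=\sum_{c=1}^N\zeta_c^\alpha\,\zeta_{ic}u_c.
\end{equation}
These are $(s+1)L^e=sN$ linear functions of the new data with deterministic coefficients. They are grouped into $N$ requests.

It remains to verify decodability. Let $\Phi$ be the $L^e\times N$ matrix with entries $\zeta_c^\alpha$, $\alpha\in[0:L-1]^e$. For $l\in[1:s]$, let $x_l\in\C^N$ have entries $(A_iu_c)_l$, and let $\Xi_l$ be the diagonal matrix with entries $(\chi_{ic})_l$. From (\ref{mix}), (\ref{newreq}) and its observations, the user knows
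\[
\Phi x_1,\ \ldots,\ \Phi x_s\qquad\text{and}\qquad\Phi\sum_{l=1}^s\Xi_lx_l.
\]
This is a square linear system whose determinant is a polynomial in $(\zeta,\chi)$. It suffices to find one point at which the polynomial is nonzero.

Distinct monomials are linearly independent functions, so $\zeta$ can be chosen with all maximal minors of $\Phi$ nonzero. Then a vector in $\ker\Phi$ that vanishes on $N-L^e=N/(s+1)$ coordinates is zero. Split $[1:N]$ into $s+1$ equal blocks and let $\Xi_l$ be the indicator of block $l$. For a solution of the homogeneous system, $\sum_l\Xi_lx_l$ lies in $\ker\Phi$ and vanishes on block $s+1$, so it is zero. Thus $x_l\in\ker\Phi$ vanishes on block $l$, and $x_l=0$.
\end{proof}

\subsection{Iterating the rounds}
\textbf{Lemma 4}. Let $B$ be a set of users and let $\theta_k\ge0$ for $k\in B$. There are linear schemes which deliver the same number of symbols to each user of $B$ and have the following costs, divided by that number. User $k$ provides delayed CSIT in at most $\theta_k$ slots, no other CSIT is used, and the length is at most an amount arbitrarily close to
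\[
\max_{k\in B}\theta_k+\sum_{k\in B}e^{-\theta_k}.
\]

\begin{proof}
Put $r_k=\lfloor s\theta_k\rfloor$. We perform $\max_kr_k$ rounds, and user $k$ is active in the last $r_k$ of them. At every stage, all active users have the same number $\kappa$ of requests, and answering them delivers $s\kappa$ information symbols to each. Initially $\kappa=1$.

When a user becomes active, $s\kappa$ fresh symbols for it are appended to the data and form its $\kappa$ requests. A round runs the entire preceding construction $N$ times on independent symbols and then applies Lemma 3. This is legitimate because the request matrices are deterministic, so the $N$ runs produce instances of the same task. Both $\kappa$ and the number of information symbols are multiplied by $N$. Users with $r_k=0$ join after the last round, and the final data are then sent entry by entry.

Divide all counts by the final value of $s\kappa$. Each round, with all its repetitions, takes $1/s$ slots. User $k$ therefore feeds back in $r_k/s\le\theta_k$ slots. The final data have dimension at most $\sum_k\big((1+\epsilon)s/(s+1)\big)^{r_k}$. Let $\epsilon\to0$ and then $s\to\infty$.
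\end{proof}

\begin{proof}[Proof of Theorem 3]
For each $j\le m$, apply Lemma 4 to deliver the amount $z_j$ to each user of $[1:j]$, with the optimal $\theta_{jk}$ of (\ref{Tq}). This delivers $q$ in time arbitrarily close to $T(q)$, and user $k$ is in state D for a time at most $\lambda_D^k$. Zero forcing delivers $p$ in time $\max_kp_k$, with user $k$ served and in state P during the first $p_k$ of this time. Time division delivers $v$ in time $\sum_kv_k$. After division by $\rho\ge1$, the total time is at most one in the limit and the CSIT budgets are respected. The approximation and rounding errors are absorbed by the closure in the definition of $\cD$.
\end{proof}

\section{Proof of Theorem 2}\label{gap}
The Lagrange multipliers of (\ref{Tq}) will serve as the parameters $\mu_k$ in Theorem 1. Truncating all $\theta_{jk}$ at $\ln K$ increases neither the objective nor the feedback in (\ref{Tq}). The variables can therefore be restricted to a compact convex set, and the minimax theorem gives
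\begin{align}
T(q)&=\sup_{\mu\in[0,1]^m}\Big[\sum_{j=1}^mz_jc_j(\mu)-\sum_{k=1}^m\mu_k\lambda_D^k\Big],\label{dual}\\
c_j(\mu)&=\min_{0<x\le1}\Big[\ln\frac1x+\sum_{k\le j}\psi_{\mu_k}(x)\Big].\label{cj}
\end{align}
Here we substituted $x=\exp(-\max_k\theta_{jk})$ and used (\ref{psi}). Multipliers above one are unnecessary, because $\theta_{jk}=0$ is already optimal when $\mu_k=1$.

Fix $\mu\in[0,1]^m$. For $k\le m$, let $\ell_k\in(0,1]$ be the unique solution of
\begin{equation}\label{level}
\ell_k+\sum_{i\le k}(\ell_k-\mu_i)^+=1.
\end{equation}
Then $\ell_1\ge\cdots\ge\ell_m$. Put $\Lambda(y)=\sum_{k\le m:\,\ell_k\ge y}(y-\mu_k)^+$. Applying (\ref{level}) to the last index with $\ell_k\ge y$, if there is one, we get
\begin{equation}\label{up}
y+\Lambda(y)\le1,\qquad 0\le y\le1.
\end{equation}
For $y>\ell_m$, applying it to the first index with $\ell_k<y$ gives $2y+\Lambda(y)\ge1$. Since $\psi_\mu'(y)=(y-\mu)^+/y$, it follows that for every $x\in[\ell_m,1]$,
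\begin{equation}\label{key}
\ln\frac1x-\sum_{k\le m:\,\ell_k\ge x}\big[\psi_{\mu_k}(\ell_k)-\psi_{\mu_k}(x)\big]=\int_x^1\frac{1-\Lambda(y)}{y}\,dy\le2.
\end{equation}
In particular, the choice $x=\ell_j$ in (\ref{cj}) gives
\begin{equation}\label{cjb}
c_j(\mu)\le2+\sum_{k\le j}\psi_{\mu_k}(\ell_k).
\end{equation}

\subsection{Proof of (\ref{tight1})}
Let $\mathcal H=\{k:d_k>\eta\}$. For $k\in\mathcal H$, put $v_k=d_k$ and $p_k=q_k=0$. For the other users, put $v_k=0$, $p_k=\min(d_k,\lambda_P^k)$ and $q_k=d_k-p_k$.

Given $\mu\in[0,1]^m$, apply Theorem 1 with the parameters $(\mu_k,\ell_k)$ above for the users with $q_k>0$, and with $\mu_k=1$ for $k\in\mathcal H$. By (\ref{up}), $b\le1$. Hence
\[
\sum_{k\le m}\big[\psi_{\mu_k}(\ell_k)q_k-\mu_k\lambda_D^k\big]+\sum_{k\in\mathcal H}(d_k-\lambda_P^k-\lambda_D^k)\le1.
\]
By (\ref{cjb}), $\sum_jz_jc_j(\mu)\le2\eta+\sum_{k\le m}\psi_{\mu_k}(\ell_k)q_k$. Substituting both inequalities in (\ref{dual}),
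\[
T(q)+\sum_kv_k\le1+2\eta+\sum_{k\in\mathcal H}(\lambda_P^k+\lambda_D^k).
\]
Since $\max_kp_k\le\eta$, Theorem 3 applies with $\rho=1+\varepsilon$.

\subsection{Proof of (\ref{tight2})}
Let $L=\ln\Delta$ and $J=\lceil\Delta/L\rceil$. Since $d_k\le1$, we have $K\ge\Delta\ge2J$ for large $\Delta$. Put $p_k=\min(d_k,\lambda_P^k)$ and $q_k=d_k-p_k$.

First discard a set $Q$ of $J$ users with the largest $p_k$. From the rest, discard $J$ users with the largest $q_k$. This costs at most $2J$ in sum DoF. Every retained user satisfies
\begin{equation}\label{kept}
p_k\le\bar p:=\frac1J\sum_{i\in Q}d_i,\qquad q_k\le\frac1{H_J}.
\end{equation}
If $q_k>0$, the second inequality follows from Theorem 1 with $\ell_i=1/i$ on the second discarded group. From now on, $p$ and $q$ are set to zero on the discarded users.

Let $y_0=L/J$ and $y_1=1/(\Delta L)$, so that $y_1<1/J<y_0<1$ for large $\Delta$. Given $\mu\in[0,1]^m$, take $\ell_k$ from (\ref{level}) and put
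\[
\ell'_k=\ell_k1\{\ell_k\ge y_0\},\qquad w_k=\psi_{\mu_k}(\ell'_k).
\]
Apply Theorem 1 with $(\mu_k,\ell'_k)$ for $k\le m$, and with level $1/J$ and $\beta_k=1/J$ for $k\in Q$.

For $y\ge y_0$, the bracket in (\ref{defb}) is at most one by (\ref{up}). For $y<y_0$, we have $(y-\mu)^+\le(y/y_0)(y_0-\mu)^+$, so the bracket without the terms of $Q$ is at most $y/y_0$. The terms of $Q$ add at most one, and they occur only if $y\le1/J$. Thus $b\le1+1/L$ and
\begin{equation}\label{withQ}
\bar p+\sum_{k\le m}\big(w_kq_k-\mu_k\lambda_D^k\big)\le1+\frac1L.
\end{equation}

Next we show that
\begin{equation}\label{cjc}
c_j(\mu)\le\sum_{k\le j}w_k+2+\ln\frac{y_0}{y_1}+jy_1.
\end{equation}
If $\ell_j\ge y_0$, this follows from (\ref{cjb}). Otherwise, take $x=y_1$ in (\ref{cj}). Use $\psi_{\mu_k}(y_1)\le\psi_{\mu_k}(y_0)$ when $\ell_k\ge y_0$, and $\psi_{\mu_k}(y_1)\le w_k+y_1$ when $\ell_k<y_0$. Then (\ref{key}) with $x=y_0$ gives (\ref{cjc}).

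We have $y_0/y_1\le L^3$, $\sum_jz_j\le1/H_J$ and $\sum_jjz_j\le\Delta$. Combining (\ref{dual}) and (\ref{kept})--(\ref{cjc}),
\[
\max_kp_k+T(q)\le\rho:=1+\frac2L+\frac{2+3\ln L}{H_J}=1+O\Big(\frac{\ln L}{L}\Big).
\]
By Theorem 3, $d'=(p+q)/\rho$ is in $\cD$, and its sum is at least $(\Delta-2J)/\rho$. \hfill$\square$

\section{The symmetric scenario}\label{sym}
For symmetric marginals, the comparison can be made sharper. Let $d_\Sigma$ be the maximal sum DoF over $\cD$, and define
\begin{equation}\label{qbar}
V_r=\sum_{i=1}^K\min\Big(1,\frac ri\Big),\qquad\bar q=\min_{r\in[1,K]}\frac{\lambda_N+r\lambda_D}{V_r}.
\end{equation}
The Lambert function is defined by $\mathsf W(x)e^{\mathsf W(x)}=x$ for $x\ge0$.

\textbf{Theorem 4}. For every $K\ge2$ and all symmetric marginals,
\begin{equation}\label{ninety}
\tfrac9{10}K\bar q\le d_\Sigma-K\lambda_P\le K\bar q.
\end{equation}
If $0<\lambda_D\le\lambda_N\ln K$, then also
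\begin{equation}\label{lambert}
\frac{K\lambda_D}{\mathsf W(K\lambda_D/\lambda_N)}\le d_\Sigma-K\lambda_P\le\Big(1+\frac1{\ln K}\Big)\frac{K\lambda_D}{\mathsf W(K\lambda_D/\lambda_N)}.
\end{equation}

Since $H_K-1\le\ln K$, (\ref{lambert}) covers the whole range left open in \cite{RHC}. As an example, let $K\to\infty$ with $K\lambda_P\to f_P$ and $K\lambda_D\to f_D>0$. Then
\begin{equation}
d_\Sigma\to f_P+x,\qquad\text{where }x\ln x=f_D.
\end{equation}
In this limit, (\ref{old1}) and (\ref{old2}) only give $1+f_P+f_D$. For $f_P=0$, they are therefore loose by a factor that grows like $\ln f_D$.

\subsection{Proof of Theorem 4}
\emph{Upper bound.} Apply Lemma 2 with a uniformly random $\pi$ and $a_i=\min(1,r/i)$. Fix $\sigma$ and $\cF$, and let $j=|S^*|$. Let $x_P,x_D,x_N$ be the fractions of users of the three types in $S_{\max(j,1)}$.

Reveal the prefixes in the order $S_K,S_{K-1},\ldots,S_1$. Each step removes a uniformly chosen user, so the fraction of each type is a martingale. The index $\max(j,1)$ is a stopping time for this process. Hence $\E x_Q=|Q(\sigma)|/K$ for $Q\in\{P,D,N\}$.

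At the stopping time, the order inside the remaining prefix is still uniform. For $j\ge1$, the conditional expectation of the expression in (\ref{joint}) is therefore
\begin{equation}\label{cond}
x_Na_{j+1}+x_D(j+1)a_{j+1}+x_P\sum_{i\le j+1}a_i\le x_N+rx_D+V_rx_P.
\end{equation}
For $j=0$ the expression equals one, and the same bound holds. Averaging gives
\begin{equation}\label{symup}
V_r\,\frac{1}{K}\sum_kd_k\le\lambda_N+r\lambda_D+V_r\lambda_P,
\end{equation}
which is the upper bound in (\ref{ninety}).

\emph{Proof of (\ref{lambert}).} Zero forcing gives $\lambda_P$ to each user in time $\lambda_P$. For $r\in[1,K]$, apply Lemma 4 to all users with $\theta_k=\theta=\ln(K/r)$. Per delivered symbol, each user spends $\theta$ slots in state D and $r$ slots in state N. Thus, if $(\lambda_D,\lambda_N)=q(\theta,r)$, each user obtains an additional $q$ DoF. In that case (\ref{qbar}) gives
\begin{equation}\label{ratio}
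\bar q\le q\,\frac{C_r}{V_r},\qquad C_r=r(1+\theta)=\int_0^K\min\Big(1,\frac rx\Big)dx.
\end{equation}
If $0<\lambda_D\le\lambda_N\ln K$, such a representation holds with $\theta=\mathsf W(K\lambda_D/\lambda_N)\le\ln K$ and $q=\lambda_D/\theta$. Since $V_r\ge C_r-1$ and $C_r\ge C_1=1+\ln K$, (\ref{lambert}) follows.

\emph{Lower bound in (\ref{ninety}).} Let $\{x\}$ denote the fractional part. The function $\{x\}-\frac12$ has the antiderivative $(\{x\}^2-\{x\})/2$, which takes values in $[-\frac18,0]$. Integrating by parts,
\[
C_r-V_r=r\int_r^K\frac{\{x\}}{x^2}\,dx\le\frac12\Big(1-\frac rK\Big)+\frac1{8r}.
\]
For $r\ge2$, the right side is at most
\[
\frac9{16}-\frac{e^{-\theta}}2\le\frac{1+\theta}5\le\frac{C_r}{10}.
\]
The first inequality holds because the minimum of $(1+\theta)/5+e^{-\theta}/2$ is $(2+\ln2.5)/5>9/16$. By (\ref{ratio}), this settles the case $\lambda_D\le\frac12\lambda_N\ln(K/2)$.

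Per symbol, each user of the MAT algorithm spends $H_K-1$ slots in state D and one slot in state N \cite[Lemma 3]{RHC}. If $\lambda_D\ge(H_K-1)\lambda_N$, this algorithm attains (\ref{symup}) with $r=1$. In the remaining case there are $q',q''\ge0$ such that
\[
(\lambda_D,\lambda_N)=q'\big(\ln(K/2),2\big)+q''(H_K-1,1).
\]
Time sharing gives each user an additional $q'+q''$. Since $V_2=2H_K-1$,
\[
V_2\bar q\le\lambda_N+2\lambda_D=q'C_2+q''V_2\le\tfrac{10}9V_2(q'+q''),
\]
which completes the proof. \hfill$\square$

\subsection{The gap for finite $K$}
One might expect that $d_\Sigma=K(\lambda_P+\bar q)$ for all $K$. The following result, proved in Appendix \ref{appB}, rules this out for linear schemes.

\textbf{Proposition 1}. Let $K=4$ and $(\lambda_P,\lambda_D,\lambda_N)=(0,\frac7{31},\frac{24}{31})$, for which $K\bar q=\frac{48}{31}$. The supremum of the sum DoF over all linear schemes within these CSIT budgets, of any length and with any pattern, is strictly less than $\frac{48}{31}$.

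\section{Conclusion}\label{concl}
An outer bound was obtained for the $K$-user MISO BC with arbitrary marginal probabilities of perfect, delayed and unknown CSIT. An iterated alignment scheme showed that it is within a factor of four of the best bound based on the marginals. It is asymptotically exact for the whole region under sparse feedback, and for the sum DoF whenever the latter is large. These statements concern the best pattern with the given marginals, and the scheme needs very long blocks. The exact region for finite $K$ remains open. By Proposition 1, settling even the symmetric four-user case requires either a converse stronger than (\ref{symup}) or a nonlinear scheme.

\appendices
\section{Proof of Lemma 1}\label{appA}
Let $A(t)$ be the Gaussian integer nearest to $h(t)X(t)/\|h(t)\|$. By the power constraint, $A=(A(1),\ldots,A(n))$ takes finitely many values. The power of $Y(t)-\|h(t)\|A(t)$ is at most $1+\|h(t)\|^2$, so
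\[
I(X;Y^n)\le H(A)+I(X;Y^n|A)\le H(A)+\sum_t\ln(1+\|h(t)\|^2).
\]
For each value $a$ of $A$, draw $x_a$ from the law of $X$ given $A=a$. Take the collection $\mathcal X=(x_a)_a$ independent of $A$. Then $(A,x_A)$ has the law of $(A,X)$, and we may assume $X=x_A$. Therefore
\[
H(A)=I(A;\bar G^n|\mathcal X)+H(A|\bar G^n,\mathcal X)\le I(X;\bar G^n)+H(A|\bar G^n,\mathcal X).
\]
To bound the last term, define
\[
\tau(a)=\prod_{t=1}^n\exp\big(-|G(t)-g(t)x_a(t)|^2-\|x_a(t)\|^2/P\big).
\]
Compare the conditional law of $A$ with the distribution proportional to $\tau$. Nonnegativity of relative entropy and Jensen's inequality give
\[
H(A|\bar G^n,\mathcal X)\le-\E\ln\tau(A)+\ln\E\sum_a\tau(a)\le2n+\ln\E\sum_a\tau(a).
\]
Given $(A,\mathcal X)$, the variables $G(t)-g(t)x_a(t)$ are independent over $t$ with laws $CN(0,1+\|x_A(t)-x_a(t)\|^2)$. Hence
\[
\E[\tau(a)|A,\mathcal X]=\prod_t\frac{e^{-\|x_a(t)\|^2/P}}{2+\|x_A(t)-x_a(t)\|^2}\le\prod_t\frac{6\,e^{-|a(t)|^2/(2P)}}{1+|A(t)-a(t)|^2}.
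\]
Here we used $|A(t)-a(t)|\le\|x_A(t)-x_a(t)\|+\sqrt2$ and $|a(t)|^2\le2\|x_a(t)\|^2+1$.

Sum the factor of slot $t$ over all Gaussian integers $a(t)$. The terms with $|A(t)-a(t)|^2\le P$ contribute $O(\ln P)$. The others contribute at most $(6/P)\sum_{a(t)}e^{-|a(t)|^2/(2P)}=O(1)$. Thus $\E\sum_a\tau(a)\le(C\ln P)^n$, and the lemma follows. \hfill$\square$

\section{Proof of Proposition 1}\label{appB}
Suppose that a sequence of linear schemes has sum DoF tending to $48/31$. By concatenating permuted copies, we may assume that each scheme has symmetric marginals and delivers $m$ symbols per user in $n$ slots, with $m/n\to12/31$. Let $n_D$, $n_N$ and $n_0$ be the numbers of slots in state DDDD, in state NNNN, and in mixed states.

\subsection{The pattern}
Take $r=5/2$, for which (\ref{symup}) is asymptotically an equality along the sequence. In a mixed state, with positive probability the order starts with a D user followed by an N user. On this event the bound (\ref{cond}) is strict. Indeed, if $j\le1$, then $x_D=1$ and the value is at most $2<r$. If $j\ge2$, then $x_N>0$ and $a_{j+1}<1$.

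There are finitely many states and admissible families, so each mixed slot loses a fixed positive amount in Lemma 2. Moreover, the right side of (\ref{symup}) is strictly increasing in $\lambda_D$. It follows that
\[
n_0/n\to0,\qquad n_D/n\to7/31,\qquad n_N/n\to24/31.
\]

\subsection{The alignment that is forced}
Let $\mathcal Z\subseteq\C^{4m}$ be the space of symbol vectors $z=(z_1,\ldots,z_4)$ with $g(t)V(t)z=0$ in all NNNN slots and $V(t)z=0$ in all mixed slots. Then $\dim\mathcal Z\ge4m-n_N-Mn_0$. Let $F_kz\in\C^{n_D}$ be the noiseless outputs of user $k$ in the DDDD slots. The precoders do not depend on the channels of the NNNN slots, so $g$ may replace $h_k$ there. Decodability then gives, almost surely,
\begin{equation}\label{dec}
z\in\mathcal Z,\ F_kz=0\ \Longrightarrow\ z_k=0.
\end{equation}
Thus $z\mapsto(F_1z,\ldots,F_4z)$ is injective on $\mathcal Z$. Its image is the kernel of a map $(y_1,\ldots,y_4)\mapsto\sum_kM_ky_k\in\C^c$, where
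\[
c=4n_D-\dim\mathcal Z\le4n/31+o(n).
\]

We claim that $\dim\ker M_k\le m/4$. Let $\mathcal K$ be the space of vectors supported on the symbols of user $k$ and annihilated by $F_j$ for all $j\ne k$. By (\ref{dec}), $\ker M_k\subseteq F_k\mathcal K$. Let $n'$ be the number of DDDD slots in which $V(t)\mathcal K\ne0$. Impose the equations defining $\mathcal K$ one at a time, in order of time. Almost surely, an equation of slot $t$ lowers the dimension whenever $V(t)$ is nonzero on the current space, because its channel vector is independent of both. Hence $\dim\mathcal K\le m-3n'$, and $\dim F_k\mathcal K\le\min(n',m-3n')\le m/4$.

Each $M_k$ therefore has rank at least $4n/31-o(n)$, and its image has codimension $o(n)$ in $\C^c$. The space $\{y:M_1y_1=\cdots=M_4y_4\}$ consequently projects onto a subspace of codimension $o(n)$ in each component $y_k$. Choose a generic $y$ in this space. In all but $o(n)$ of the DDDD slots, the four entries $y_k(t)$ are nonzero. Call these slots good.

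For $k\ne l$, let $z^{kl}\in\mathcal Z$ have outputs $y_k$ at user $k$, $-y_l$ at user $l$, and zero at the other two users. By (\ref{dec}), it is supported on the symbols of users $k$ and $l$. By injectivity, $z^{kl}=-z^{lk}$ and $z^{kl}+z^{lj}=z^{kj}$. It follows that $z^{kl}=u^k-u^l$, where $u^k$ is supported on the symbols of user $k$.

In every DDDD slot, the tuple $(u^1,\ldots,u^4)$ thus satisfies the eight linear equations expressing that
\begin{equation}\label{eight}
\text{for each $j$, the three numbers } h_j(t)V(t)u^k,\ k\ne j,\text{ are equal.}
\end{equation}
In a good slot, $h_j(t)V(t)u^j$ differs from this common value by $y_j(t)\ne0$. The four points $V(t)u^k$ are then affinely independent.

\subsection{Counting the equations}
The last step is a dimension count of the kind used for alignment feasibility in \cite{BCT}. Let $\mathcal U_t$ be the space of tuples, with $u^k$ supported on the symbols of user $k$, that satisfy (\ref{eight}) in all DDDD slots before $t$. Initially its dimension is $4m$. In a DDDD slot $t$, the pair $(\mathcal U_t,V(t))$ is independent of the current channels.

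Consider the open subset of $\mathcal U_t$ on which the points $V(t)u^k$ are affinely independent. On this subset, the eight differences in (\ref{eight}) have a surjective derivative with respect to $(h_1(t),\ldots,h_4(t))$. The parametric transversality theorem \cite[Ch.~2]{GP} states that if zero is a regular value of a smooth map $f(u,h)$, then it is a regular value of $f(\cdot,h)$ for almost every $h$. Hence, almost surely, if the open subset contains a solution of (\ref{eight}), the eight equations are linearly independent on $\mathcal U_t$.

Every good slot therefore lowers the dimension by eight, and $8(n_D-o(n))\le4m$. In the limit this reads $56/31\le48/31$, a contradiction. \hfill$\square$

\end{document}
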